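\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\dg}{\dot{\mathfrak g}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fa}{\mathfrak a}
\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\m}{{\bf m}}
\newcommand{\rb}{{\bf r}}
\newcommand{\ma}{{{\bf m}\cdot{\bf a}}}
\newcommand{\ra}{{{\bf r}\cdot{\bf a}}}
\newcommand{\mra}{{({\bf m}+{\bf r})\cdot{\bf a}}}
\newcommand{\vac}{{\bf 1}}
\newcommand{\VL}{V_{Lat}^+}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{A short proof of the vertex algebra realization of toroidal Lie algebras}
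\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Berman--Billig--Szmigielski realization of toroidal Lie algebras is derived from one residue computation and the Leibniz rule for Jacobian matrices.
\end{abstract}

\section{Introduction}

The subject of this paper is the action of toroidal Lie algebras on vertex operator algebras (VOAs). Let $\dg$ be a finite dimensional simple Lie algebra and $\R$ the ring of Laurent polynomials in $t_0,\dots,t_N$. The toroidal algebra is
\[
\g_\tau=\R\otimes\dg\oplus\K\oplus\D^*,
\]
where $\K$ consists of the $1$-forms modulo exact forms and $\D^*$ of the vector fields with no component along $t_0$. The bracket of vector fields is twisted by a cocycle $\tau=\mu\tau_1+\nu\tau_2$.

The cocycle $\tau_1$ arose in the vertex representations of Eswara Rao and Moody \cite{RM}. Larsson \cite{L1} brought the affine algebra $\widehat{gl}_N$ into the construction, and Berman and Billig \cite{BB} obtained a family of irreducible modules. Berman, Billig and Szmigielski \cite[Theorem 4.1]{BBS} then proved that $\g_\tau$, extended by the Virasoro algebra, acts on
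\[
V=V_{\widehat\dg}\otimes\VL\otimes V_{\widehat{gl}_N},
\]
where the middle factor is a sub-VOA of a hyperbolic lattice VOA. From this they deduced realizations of the modules of \cite{BB}. Their proof encodes the bracket in twelve families of commutators of fields and goes through these case by case. Later treatments include those of Billig \cite{B1,B2}, who handles all vector fields and more general varieties, and of Bakalov and Kirk \cite{BK}, who handle twisted modules, without the factor $\widehat{gl}_N$, by means of a table of $n$-th products.

We give a proof in two steps. The first removes $gl_N$ and the parameters $\mu,\nu$ from the problem before any vertex operator appears. Adding to a vector field its Jacobian matrix embeds every $\g_\tau$ in the toroidal algebra of $\dg\oplus gl_N$ with the fixed cocycle $\tau_1/c$, where $c$ is the level. The second step represents the latter algebra. We adjoin $t_0$ to the vertex algebra, so that every element of the toroidal algebra becomes a combination of vectors $x_{(-1)}f$, with $x$ a current and $f\in\R$. A single residue gives the $0$-th product of two such vectors, and the answer is term by term the toroidal bracket. Thus no cases are distinguished in the computation, no delta functions occur, and no higher products have to be assembled. The Virasoro relations follow from the commutator formula for $\omega$.

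Section 2 contains the first step, Section 3 collects standard facts on vertex algebras, and Section 4 proves the main theorem. In Section 5 we also recover the description of the irreducible modules \cite[Theorem 5.1]{BBS}. No result of \cite{BBS} or \cite{BB} is used.

The ingredients have the following sources. Obtaining a Lie algebra from the $0$-th product on $V\otimes\C[t_0^{\pm1}]$ is due to Borcherds \cite{Bo}, and Larsson \cite{L1} already treats $t_0$ as one more coordinate of the loop. That $\tau_1$ and $\tau_2$ are pulled back from a $gl_N$ current algebra along the Jacobian is known; see \cite{BN,L2}. Our formula \eqref{key} is an instance of the kind of formula found in the theory of vertex algebroids \cite{GMS}, and its lattice part is computed in a similar way in \cite{BK}. The irreducibility argument in Section 5 follows the idea of \cite{BBS}. What is offered as new is the reduction of the theorem to the one identity \eqref{key}.

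\section{Toroidal algebras}

Let $N\geq1$, $\R=\C[t_0^{\pm1},\dots,t_N^{\pm1}]$, $d_p=t_p\,\partial/\partial t_p$ and $k_p=t_p^{-1}\dd t_p$, so that $\dd f=\sum_{p=0}^Nd_p(f)k_p$. Put
\[
\K=\Big(\bigoplus_{p=0}^N\R k_p\Big)\Big/\dd\R,\qquad \D^*=\bigoplus_{s=1}^N\R d_s .
\]
For $\m\in\Z^N$ we write $t^\m=t_1^{m_1}\cdots t_N^{m_N}$.

Let $\ff$ be a finite dimensional Lie algebra with a symmetric invariant form, which may be degenerate. In the toroidal algebra $\g_\tau(\ff)=\R\otimes\ff\oplus\K\oplus\D^*$ the space $\K$ commutes with $\R\otimes\ff\oplus\K$, and for $f,h\in\R$, $x,y\in\ff$,
\begin{align*}
[fx,hy]&=fh[x,y]+(x,y)\,h\,\dd f,\\
[fd_s,hy]&=f\,d_s(h)\,y,\\
[fd_s,hk_p]&=f\,d_s(h)\,k_p+\delta_{sp}\,h\,\dd f,\\
[fd_s,hd_q]&=f\,d_s(h)\,d_q-h\,d_q(f)\,d_s+\tau(fd_s,hd_q).
\end{align*}
Here $\tau=\mu\tau_1+\nu\tau_2$, with
\[
\tau_1(fd_s,hd_q)=-d_s(h)\,\dd(d_qf),\qquad \tau_2(fd_s,hd_q)=-d_q(h)\,\dd(d_sf).
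\]
The algebra of \cite{BBS} is $\g_\tau=\g_\tau(\dg)$, where long roots of $\dg$ have square length $2$.

The Virasoro algebra $Vir$ has basis $L(n)=-t_0^nd_0$ $(n\in\Z)$ and $C_{Vir}$. In $\g_\tau\oplus Vir$ the element $C_{Vir}$ is central, and for a parameter $\rho$,
\begin{equation}\label{vir}
\begin{aligned}
{}[L(n),t_0^jt^\m x]&=-j\,t_0^{n+j}t^\m x\qquad(x\in\dg\text{ or }x=k_1,\dots,k_N),\\
[L(n),t_0^jt^\m k_0]&=-(n+j)\,t_0^{n+j}t^\m k_0,\\
[L(n),t_0^jt^\m d_s]&=-j\,t_0^{n+j}t^\m d_s+\rho\,m_s\,n(n+1)\,t_0^{n+j}t^\m k_0 .
\end{aligned}
\end{equation}

Fix $c\neq0$. We write the bracket of $\g_{\tau_1/c}(\ff)$ as one formula. Let
\[
\fa=\ff\oplus\langle k_0,\dots,k_N\rangle\oplus\langle d_1,\dots,d_N\rangle .
\]
Extend the bracket of $\ff$ to $\fa$ by making the $k_p$ and $d_s$ central. Extend the form symmetrically by $(d_s,k_p)=\delta_{sp}$, all other new pairings being zero. Let $x\in\fa$ act on $\R$ by $f\mapsto x(f)$, where $d_s$ acts as usual and $\ff$ and the $k_p$ act as zero. Then $\g_{\tau_1/c}(\ff)=(\R\otimes\fa)/\dd\R$, and the relations above say that for all $x,y\in\fa$,
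\begin{equation}\label{one}
[fx,hy]=fh[x,y]+f\,x(h)\,y-h\,y(f)\,x+(x,y)\,h\,\dd f-c^{-1}x(h)\,\dd(y(f)).
\end{equation}

The next lemma reduces every cocycle to this one. The Jacobian matrix of $\xi=\sum_s\xi_sd_s\in\D^*$ is
\[
J_\xi=\sum_{p,s=1}^Nd_p(\xi_s)E_{ps}\in\R\otimes gl_N .
\]

\begin{lemma}\label{jac}
Let $\tau=\mu\tau_1+\nu\tau_2$, and let $\ff=\dg\oplus gl_N$ be the orthogonal sum in which $gl_N$ carries the form
\begin{equation}\label{form}
(B,B')=(c^{-1}-\mu)\tr BB'-\nu\tr B\,\tr B' .
\end{equation}
The linear map $\iota:\g_\tau\to\g_{\tau_1/c}(\ff)$ which is the identity on $\R\otimes\dg\oplus\K$ and sends $\xi\in\D^*$ to $\xi+J_\xi$ is a homomorphism.
\end{lemma}

{\sl Proof.} Since $J_\xi$ commutes with $\R\otimes\dg\oplus\K$, we need only consider two vector fields $\xi,\eta$. Let $\zeta$ be their untwisted bracket. Applying $d_p$ to $\zeta_s=\sum_i(\xi_i\,d_i\eta_s-\eta_i\,d_i\xi_s)$ gives
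\[
J_\zeta=\xi(J_\eta)-\eta(J_\xi)+J_\xi J_\eta-J_\eta J_\xi .
\]
By definition $\tau_1(\xi,\eta)=-\tr(J_\eta\,\dd J_\xi)$ and $\tau_2(\xi,\eta)=-\tr J_\eta\,\dd\tr J_\xi$. Hence
\[
[\xi+J_\xi,\eta+J_\eta]=\zeta+J_\zeta+c^{-1}\tau_1(\xi,\eta)+(J_\eta,\dd J_\xi)=\zeta+J_\zeta+\tau(\xi,\eta).
\]
The right side is $\iota[\xi,\eta]$.\qed

\section{Vertex operator algebras}

Everything in this section is standard; see \cite{FHL,LL}. As in \cite{BBS}, the homogeneous spaces of a VOA may be infinite dimensional. We write $Y(u,z)=\sum_nu_{(n)}z^{-n-1}=u_+(z)+u_-(z)$, where $u_-(z)$ contains the negative powers of $z$, and $Du=u_{(-2)}\vac$. In a VOA, $D=L(-1)$. On any module for a vertex algebra we have $(Du)_{(n)}=-n\,u_{(n-1)}$ and
\begin{align}
[u_{(i)},v_{(j)}]&=\sum_{l\geq0}\binom il(u_{(l)}v)_{(i+j-l)},\label{comm}\\
Y(u_{(-1)}v,z)&=u_+(z)Y(v,z)+Y(v,z)u_-(z).\label{nop}
\end{align}
A tensor product of modules is a module for the tensor product of the vertex algebras, and ranks of VOAs add under tensor products.

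\begin{center}{\sl The lattice factor}\end{center}

Let $H$ have basis $a_1,\dots,a_N,b_1,\dots,b_N$, with $(a_p,b_q)=\delta_{pq}$ and $(a_p,a_q)=(b_p,b_q)=0$. Let $\C[Lat^+]$ be the group algebra with basis $e^{\ma}$, where $\ma=\sum_pm_pa_p$ and $\m\in\Z^N$. The space
\[
\VL=S(H\otimes t^{-1}\C[t^{-1}])\otimes\C[Lat^+]
\]
is a VOA of rank $2N$ in which the $e^\ma$ have weight $0$. For $\beta,\gamma\in H$ and $\alpha=\ma$, the modes $\beta(n)$ of $\beta(-1)\vac$ satisfy $[\beta(n),\gamma(l)]=n\delta_{n,-l}(\beta,\gamma)$, and
\begin{gather}
Y(e^\alpha,z)=\exp\Big(\sum_{n\geq1}\frac{\alpha(-n)}nz^n\Big)\exp\Big(-\sum_{n\geq1}\frac{\alpha(n)}nz^{-n}\Big)e^\alpha,\label{Ye}\\
[\beta(n),Y(e^\alpha,z)]=(\beta,\alpha)z^nY(e^\alpha,z),\qquad
\beta(l)e^\alpha=\delta_{l,0}(\beta,\alpha)e^\alpha\quad(l\geq0).\label{be}
\end{gather}

\begin{center}{\sl The affine factors}\end{center}

A restricted $\widehat\ff$-module of level $c$ is a space with operators $x(n)$, linear in $x\in\ff$, such that $x(n)$ kills any given vector for $n\gg0$ and
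\begin{equation}\label{aff}
[x(n),y(l)]=[x,y](n+l)+c\,n\,\delta_{n,-l}(x,y).
\end{equation}
The vacuum module $V_{\widehat\ff,c}$ is a vertex algebra, and every restricted module of level $c$ is a module for it, with $x(n)=(x(-1)\vac)_{(n)}$ \cite[\S6.2]{LL}. We denote its simple graded quotient by $L_{\widehat\ff,c}$. If $\ff$ is simple and $c\neq-h^\vee$, both are VOAs of rank $c\dim\ff/(c+h^\vee)$.

For $\ff=\C I$ with $(I,I)=1$ and level $c_2$ we write $L_{Hei,c_2}$ for the simple quotient. It is a VOA of rank $1$ if $c_2\neq0$, and it is $\C$, of rank $0$, if $c_2=0$. In all of these VOAs, and in $\VL$, the currents satisfy $[L(n),x(l)]=-l\,x(n+l)$.

\begin{center}{\sl Adjoining the variable $t_0$}\end{center}

For a vertex algebra $\V$, the space $\widetilde\V=\V\otimes\C[t_0^{\pm1}]$ is a vertex algebra with
\[
Y(u\otimes t_0^i,z)=Y(u,z)\otimes(t_0+z)^i,
\]
where the binomial is expanded in nonnegative powers of $z$. Given a $\V$-module $M$, define $\pi:\widetilde\V\to\operatorname{End}M$ by $\pi(u\otimes t_0^i)=u_{(i)}$. Then
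\begin{equation}\label{pi}
\pi(u_{(0)}v)=[\pi(u),\pi(v)],\qquad\pi(Du)=0\qquad(u,v\in\widetilde\V).
\end{equation}
Indeed, $(u\otimes t_0^i)_{(0)}(v\otimes t_0^j)=\sum_l\binom il u_{(l)}v\otimes t_0^{i+j-l}$, so the first identity is \eqref{comm}. The second holds because $D(u\otimes t_0^i)=Du\otimes t_0^i+i\,u\otimes t_0^{i-1}$.

\section{Toroidal VOAs}

Let $c\neq0$, $c\neq-h^\vee$, $c_1\neq-N$ and $c_2$ be complex numbers, where $h^\vee$ is the dual Coxeter number of $\dg$. Put
\begin{align*}
V&=V_{\widehat\dg,c}\otimes\VL\otimes V_{\widehat{sl}_N,c_1}\otimes L_{Hei,c_2},\\
L&=L_{\widehat\dg,c}\otimes\VL\otimes L_{\widehat{sl}_N,c_1}\otimes L_{Hei,c_2},
\end{align*}
where $sl_N$ carries the trace form. We omit tensor signs inside vectors and reorder tensor factors freely. For $g\in\dg$ and $1\leq s\leq N$, consider the assignment
\begin{equation}\label{assign}
\begin{aligned}
t_0^jt^\m g&\mapsto\big(g(-1)e^\ma\big)_{(j)},\\
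t_0^jt^\m k_0&\mapsto c\,\big(e^\ma\big)_{(j-1)},\\
t_0^jt^\m k_s&\mapsto c\,\big(a_s(-1)e^\ma\big)_{(j)},\\
t_0^jt^\m d_s&\mapsto\Big(b_s(-1)e^\ma+\sum_{p=1}^Nm_pE_{ps}(-1)e^\ma\Big)_{(j)} .
\end{aligned}
\end{equation}
This is the correspondence of \cite{BBS}, written in modes.

\begin{theorem}[{\cite[Theorem 4.1]{BBS}}]\label{main}
Let $\tau=\mu\tau_1+\nu\tau_2$, where
\begin{equation}\label{param}
\mu=\frac{1-c_1}c,\qquad\nu=\frac1c\Big(\frac{c_1}N-\frac{c_2}{N^2}\Big),
\end{equation}
and let $\rho=1/(2c)$. Then \eqref{assign}, together with $L(n)\mapsto\omega_{(n+1)}$, makes $V$ and $L$ into modules for $\g_\tau\oplus Vir$, on which $C_{Vir}$ acts by
\[
\frac{c\dim\dg}{c+h^\vee}+2N+\frac{c_1(N^2-1)}{c_1+N}+\operatorname{rank}L_{Hei,c_2}.
\]
\end{theorem}

We first treat $\g_{\tau_1/c}(\ff)$, for arbitrary $\ff$ and $c\neq0$. Let $A$ be any quotient of the vertex algebra $V_{\widehat\ff,c}$, and let $\V=A\otimes\VL$. We regard functions and elements of $\fa$ as vectors in $\widetilde\V$ by
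\begin{gather*}
t_0^jt^\m\mapsto e^\ma\otimes t_0^j,\qquad x\mapsto x(-1)\vac\quad(x\in\ff),\\
d_s\mapsto b_s(-1)\vac,\qquad k_s\mapsto c\,a_s(-1)\vac,\qquad k_0\mapsto c\,\vac\otimes t_0^{-1}.
\end{gather*}
An element $fx\in\R\otimes\fa$ is regarded as the vector $x_{(-1)}f$.

\begin{proposition}\label{prop}
For every $\V$-module $M$, the map $fx\mapsto\pi(x_{(-1)}f)$ is a representation of $\g_{\tau_1/c}(\ff)$ on $M$.
\end{proposition}

{\sl Proof.} For $x,y\in\fa$ and $f,h\in\R$ the following hold in $\widetilde\V$:
\begin{align}
[x_{(n)},y_{(l)}]&=[x,y]_{(n+l)}+c\,n\,\delta_{n,-l}(x,y),\label{r1}\\
[x_{(n)},Y(f,z)]&=z^nY(x(f),z),\qquad x_{(l)}f=\delta_{l,0}\,x(f)\quad(l\geq0),\label{r2}\\
Y(f,z)h&=fh+c^{-1}z\,h\,\dd f+O(z^2).\label{r3}
\end{align}
The first two lines restate \eqref{aff}, the Heisenberg relations and \eqref{be}. They include $k_0$, because its field is multiplication by $c(t_0+z)^{-1}$, which commutes with all fields and has no negative powers of $z$. For the third line take $f=t_0^jt^\m$. By \eqref{Ye},
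\[
Y(f,z)h=\exp\Big(\sum_{n\geq1}\frac{(\ma)(-n)}nz^n\Big)\Big(1+\frac z{t_0}\Big)^jfh ,
\]
and the coefficient of $z$ is $\big(jt_0^{-1}+\sum_sm_sa_s(-1)\big)fh=c^{-1}h\,\dd f$.

Taking $h=1$ in \eqref{r3} gives $\dd f=c\,Df$. So $\pi(\dd f)=0$ by \eqref{pi}, and our map is defined on $(\R\otimes\fa)/\dd\R$.

Now move $x_-(z)$ and $Y(f,z)$ past $y_{(-1)}$ in $hy=y_{(-1)}h$. By \eqref{r1}--\eqref{r3}, and since $[x,y]\in\ff$ acts as zero on $\R$,
\begin{align}
x_-(z)(hy)&=z^{-1}\big(h[x,y]+x(h)\,y\big)+c\,z^{-2}(x,y)\,h,\label{s1}\\
Y(f,z)(hy)&=y_{(-1)}Y(f,z)h-z^{-1}Y(y(f),z)h\nonumber\\
&=-z^{-1}h\,y(f)+\big(fh\,y-c^{-1}h\,\dd(y(f))\big)+O(z).\label{s2}
\end{align}
By \eqref{nop}, the vector $(fx)_{(0)}(hy)$ is the residue of
\[
x_+(z)Y(f,z)(hy)+Y(f,z)x_-(z)(hy).
\]
As $x_+(z)=x_{(-1)}+O(z)$, the first summand contributes $-h\,y(f)\,x$ by \eqref{s2}. In the second summand substitute \eqref{s1}. Its $z^{-1}$ term contributes the constant term of \eqref{s2}, with $h[x,y]+x(h)y$ in place of $hy$. Its $z^{-2}$ term contributes $(x,y)\,h\,\dd f$ by \eqref{r3}. Therefore
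\begin{equation}\label{key}
(fx)_{(0)}(hy)=fh[x,y]+f\,x(h)\,y-h\,y(f)\,x+(x,y)\,h\,\dd f-c^{-1}x(h)\,\dd(y(f)).
\end{equation}
This is the bracket \eqref{one}, and \eqref{pi} completes the proof.\qed

{\sl Proof of Theorem \ref{main}.} Take $\ff=\dg\oplus gl_N$ as in Lemma \ref{jac}. By \eqref{param}, $c$ times the form \eqref{form} is
\[
c_1\Big(\tr BB'-\frac{\tr B\,\tr B'}N\Big)+c_2\,\frac{\tr B\,\tr B'}{N^2}.
\]
So level $c$ for $\ff$ means levels $c$, $c_1$, $c_2$ for $\dg$, $sl_N$, $\C I$, and both $V$ and $L$ have the form $A\otimes\VL$. The composition of $\iota$ with the representation of Proposition \ref{prop} is exactly \eqref{assign}. Thus $\g_\tau$ acts.

The operators $L(n)$ satisfy the Virasoro relations, with central charge the sum of the ranks. It remains to check \eqref{vir}. The weights of $V$ and $L$ are nonnegative, so for $u$ of weight $\Delta\in\{0,1\}$ formula \eqref{comm} reads
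\[
[L(n),u_{(j)}]=\big((\Delta-1)(n+1)-j\big)u_{(n+j)}+\tfrac12n(n+1)\,(L(1)u)_{(n+j-1)}.
\]
The vector $e^\ma$ has $\Delta=0$ and is killed by $L(1)$. For $x\in\ff\oplus H$, the vector $x(-1)e^\ma$ has $\Delta=1$, and $L(1)x(-1)e^\ma=x(0)e^\ma$. This equals $m_se^\ma$ for $x=b_s$, and it vanishes for $x\in\ff$ and for $x=a_s$. Comparing with \eqref{assign}, we obtain \eqref{vir} with $\rho c=\frac12$.\qed

\section{Irreducible modules}

Keep $c,c_1,c_2,\tau$ as in Theorem \ref{main}, and $\ff=\dg\oplus gl_N$. Let $\dot V$ be an irreducible $\dg$-module and $W$ an irreducible $sl_N$-module, on which we let $I$ act by a scalar $c_3$. Decompose $\g_\tau=\g_-\oplus\g_0\oplus\g_+$ by the degree in $t_0$. The algebra $\g_0$ acts on $T=\dot V\otimes\C[Lat^+]\otimes W$ by
\begin{equation}\label{top}
\begin{aligned}
t^\m g\,(v\,e^\ra w)&=(gv)\,e^\mra w,\\
t^\m k_0\,(v\,e^\ra w)&=c\,v\,e^\mra w,\qquad t^\m k_s\,(v\,e^\ra w)=0,\\
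t^\m d_s\,(v\,e^\ra w)&=v\,e^\mra\Big(r_s+\sum_{p=1}^Nm_pE_{ps}\Big)w .
\end{aligned}
\end{equation}
Let $\g_+$ kill $T$, and let $\overline U=\operatorname{Ind}_{\g_0\oplus\g_+}^{\g_\tau}T$, a $\Z^{N+1}$-graded module. The module of \cite{BB} is $U=\overline U/\overline U_{\rm rad}$, where $\overline U_{\rm rad}$ is the largest graded submodule meeting $T$ trivially.

On the other hand, induce $\dot V$, $W$ and the one dimensional module $I\mapsto c_3$ to the affine algebras of $\dg$, $sl_N$ and $\C I$, at levels $c$, $c_1$ and $c_2$. Let $M_1,M_2,M_3$ be the irreducible graded quotients, and put
\[
M=M_1\otimes\VL\otimes M_2\otimes M_3 .
\]

\begin{theorem}[{\cite[Theorem 5.1]{BBS}}]
{\rm(1)} The assignment \eqref{assign} makes $M$ a $\g_\tau$-module.

{\rm(2)} This module is irreducible.

{\rm(3)} It is isomorphic to $U$.
\end{theorem}

{\sl Proof.} (1) The space $M_1\otimes M_2\otimes M_3$ is a restricted $\widehat\ff$-module of level $c$, so $M$ is a module for $\V=V_{\widehat\ff,c}\otimes\VL$. Apply Lemma \ref{jac} and Proposition \ref{prop}. (We use $\V$ rather than $V$ in order to include the case $c_2=0$, $c_3\neq0$, where $I(0)$ is nonzero on $M$ although $I(-1)\vac=0$ in $V$.)

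(2) Let $P$ be a submodule, and let $S\subset\V$ be the space of vectors all of whose modes preserve $P$. By \eqref{nop}, $S$ is closed under the product $u_{(-1)}v$. By \eqref{assign} it contains $g(-1)\vac$, $a_s(-1)\vac$, $b_s(-1)\vac$, all $e^\ma$, and $b_s(-1)e^{a_p}+E_{ps}(-1)e^{a_p}$. Hence it contains $b_s(-1)e^{a_p}$, then $E_{ps}(-1)e^{a_p}$, and finally $(e^{-a_p})_{(-1)}E_{ps}(-1)e^{a_p}=E_{ps}(-1)\vac$. So $P$ is stable under the three affine algebras, the operators $\beta(n)$ for $\beta\in H$, and the modes of the $e^\ma$.

The last two families act irreducibly on $\VL$. Indeed, the $\beta(n)$ with $n>0$ carry any nonzero vector to a nonzero element of $\C[Lat^+]$. The $b_s(0)$ separate the monomials $e^\ra$, the $(e^\ma)_{(-1)}$ permute them transitively, and the $\beta(n)$ with $n<0$ generate the rest.

Thus $M$ is an outer tensor product of four irreducible modules of at most countable dimension over $\C$. Such a product is irreducible, by Dixmier's form of Schur's lemma and the Jacobson density theorem. Hence $P=0$ or $P=M$.

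(3) Grade $M$ by minus the depth (the total degree in creation operators) and by the eigenvalues of the $b_s(0)$. This $\Z^{N+1}$-grading is compatible with that of $\g_\tau$. The part of depth $0$ is $T$, and $\g_+$ kills it. For $u\in T$ and $x\in\ff\oplus H$, formulas \eqref{Ye} and \eqref{nop} give
\[
(e^\ma)_{(-1)}u=e^\ma u,\qquad(x(-1)e^\ma)_{(0)}u=e^\ma x(0)u ,
\]
so $\g_0$ acts on $T$ by \eqref{top}. We obtain a graded homomorphism $\overline U\to M$ which is the identity on $T$, and it is surjective by (2). Its kernel is graded and meets $T$ trivially, so it lies in $\overline U_{\rm rad}$. The image of $\overline U_{\rm rad}$ is a submodule with no component of depth $0$, so it vanishes by (2). Therefore $M\cong U$.\qed

\end{document}
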